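\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Farb}{F}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}

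\begin{document}
\title{\textbf{Sharp Effective Subgroup Separability of\\ Finitely Generated Nilpotent Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer the two questions of Der\'e and Pengitore on effective separability in nilpotent groups. The separability growth of any infinite index subgroup of a virtually nilpotent group is an integer power of the logarithm, and we identify the exponent. For a torsion-free nilpotent group of Hirsch length $h\ge 2$, the subgroup separability function lies between $n^h$ and $n^{h^2(h-1)/2}$, and both bounds are attained. In class at most two this function is an integer power of $n$, given by a formula. In class three it can be a non-integer power, and it can fail to be a power at all.
\end{abstract}

\section{Introduction}
A subgroup $H$ of a finitely generated group $G$ is \emph{separable} if every $g\notin H$ stays outside the image of $H$ in some finite quotient of $G$. Write $\D_G(H,g)$ for the least order of such a quotient. Fix a word norm, and let $\|H\|$ be the least $n$ such that $H$ is generated by elements of norm at most $n$. Extending Bou-Rabee's residual finiteness growth \cite{BR}, Der\'e and Pengitore \cite{DP} studied the functions
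\begin{align*}
\Farb_{G,H}(n)&=\max\{\D_G(H,g) : g\notin H,\ \|g\|\le n\},\\
\Sub_G(n)&=\max\{\D_G(H,g) : H\le G,\ g\notin H,\ \|H\|\le n,\ \|g\|\le n\}.
\end{align*}
We write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some $C$ and all large $n$, and $f\approx g$ if $f\preceq g\preceq f$. Up to $\approx$, neither function depends on the word norm. An \emph{$\mathcal F$-group} is a torsion-free, finitely generated nilpotent group.

Let $N$ be an $\mathcal F$-group of Hirsch length $h$, and let $H$ have infinite index. The main theorems of \cite{DP} say that $\log n\preceq \Farb_{N,H}(n)\preceq(\log n)^h$ and that $n\preceq\Sub_N(n)\preceq n^k$, where the method gives a $k$ that is exponential in $h$. Questions 1 and 2 of that paper ask whether $\Farb_{N,H}$ is always a power of $\log n$ and whether $\Sub_N$ is always an integer power of $n$; see also \cite[\S5]{DFP}. Since then, following work of Der\'e and Matthys in class two \cite{DM}, Der\'e, Matthys and Vandeputte \cite{DMV} have shown that the residual finiteness growth of a virtually nilpotent group is $(\log n)^\delta$, with $\delta$ read off from the complex Lie algebra. This settles the first question for normal subgroups. We know of no later improvement for other subgroups or for $\Sub_N$.

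Our first result settles the first question in general.

\begin{thm}\label{A}
Let $G$ be a group with a normal $\mathcal F$-subgroup $N$ of finite index, and let $H\le G$ have infinite index. Let $\fh\subset\fn$ be the rational Lie algebras of $H\cap N$ and $N$, and let $\fh^\perp$ be the space of $\Q$-linear maps $\fn\to\mathbb C$ that vanish on $\fh$. Let $\delta$ be the least integer such that $\fh^\perp$ is spanned by elements whose $G$-orbits each span a complex vector space of dimension at most $\delta$. Then
$$\Farb_{G,H}(n)\approx(\log n)^\delta .$$
\end{thm}

Here $G$ acts by conjugation, and $1\le\delta\le h(N)$. The remaining results concern $\Sub_N$. We begin with the optimal bounds in terms of the Hirsch length.

\begin{thm}\label{B}
Let $N$ be an $\mathcal F$-group of Hirsch length $h\ge2$ whose word growth has degree $Q$. Then
$$n^h\preceq\Sub_N(n)\preceq n^{h(Q-1)}\preceq n^{h^2(h-1)/2}.$$
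For every $h$, the first bound is attained by $\Z^h$ and the last by the standard filiform group.
\end{thm}

Suppose next that $\fn$ has class at most two, and put $\fz=[\fn,\fn]$. For a subspace $\fc\subset\fz$, let $r(\fc)$ be the largest rank of a form $\phi([\cdot,\cdot])$, where $\phi\in\fz^*$ vanishes on $\fc$.

\begin{thm}\label{C}
If $N$ is a nontrivial $\mathcal F$-group of class at most two, then $\Sub_N(n)\approx n^\sigma$, where
$$\sigma=\max_{U\subset\fn/\fz}\ \bigl(1+r([U,U])\bigr)\bigl(\dim U+2\dim \fz/[U,U]\bigr)$$
and $U$ runs over the rational subspaces.
\end{thm}

For the Heisenberg group of Hirsch length $2k+1$, this gives $\sigma=(2k+1)(k+2)$. In particular, the lower bound $n^9$ found in \cite{DP} for $k=1$ is exact. So the second question has a positive answer up to class two. In class three the answer is negative.

\begin{thm}\label{D}
There are $\mathcal F$-groups $N_1,N_2$ of class three and numbers $\beta_1,\beta_2\in\frac13+\Z$ such that
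\begin{enumerate}
\item[(a)] $\Sub_{N_1}(n)\approx n^{\beta_1}$;
\item[(b)] $\Sub_{N_2}(n)\preceq n^{\beta_2+\epsilon}$ for every $\epsilon>0$, while $\Sub_{N_2}(n)/n^{\beta_2}\to\infty$.
\end{enumerate}
Thus $\Sub_{N_2}$ is not equivalent to any real power of $n$.
\end{thm}

The proof encodes an arbitrary system of quadratic equations in a group. It also gives the following.

\begin{cor}\label{E}
From a polynomial $f$ with integer coefficients one can effectively construct an $\mathcal F$-group $N$ of class three such that $\Sub_N$ is equivalent to a real power of $n$ if and only if $f$ has no rational zero.
\end{cor}

According to the recent preprint \cite{OAI}, no algorithm decides whether $f$ has a rational zero. Granting that result, which we use nowhere else, it is undecidable whether $\Sub_N$ is a power of $n$.

Several ideas come from earlier work. The passage to Lie rings follows \cite{DMV,DV}, the test elements built from least common multiples go back to \cite{BR}, and ranks of skew forms measure finite quotients in \cite{DM}. Der\'e and Vandermeersch \cite{DVm} used different arithmetic constructions to obtain non-integer exponents for conjugator length, and non-power growth of that function conditionally on a conjecture about continued fractions.

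\section{Background and notation}
We write $x\ll y$ for $x\le Cy$, and $x\asymp y$ for $x\ll y\ll x$. The constants $C$ depend only on the fixed data. The sup norm in a given basis is $|\cdot|$.

\paragraph{Nilpotent groups}
Let $N$ be an $\mathcal F$-group of class $c$ and Hirsch length $h$. We view $N$ inside its rational Lie algebra $\fn$, with the Baker--Campbell--Hausdorff (BCH) product, so that $g^m=mg$. Fix a basis $e_1,\dots,e_h$ of $\fn$ that has integer structure constants and contains a basis of every term $\gamma_i$ of the lower central series. Let $L$ be its $\Z$-span. The \emph{weight} $w_i$ is the largest $w$ with $e_i\in\gamma_w$. For a subspace $\fv$ and a subgroup $\Gamma\le L$, put
$$Q(\fv)=\sum_{i\ge1}\dim(\fv\cap\gamma_i),\qquad B_n=\Bigl\{\sum x_ie_i:|x_i|\le n^{w_i}\Bigr\},\qquad \#\Gamma=|\Gamma\cap B_n|,\qquad \sqrt\Gamma=L\cap\Q\Gamma .$$
The degree of growth is $Q=Q(\fn)$, and $[B_n,B_n]\subset CB_n$. We use three standard facts.
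\begin{enumerate}
\item[(N1)] The word ball of radius $n$ lies between $N\cap B_{n/C}$ and $N\cap B_{Cn}$ \cite{Gui}.
\item[(N2)] There is an integer $\kappa$, divisible by $c!$ and by the BCH denominators in degrees at most $c$, such that $\kappa N\subset L$, $\kappa L\subset N$, and every subgroup $H\le N$ contains $\kappa$ times the Lie ring generated by $H$. For one $H$, see \cite[Ch.~6]{Seg}. The constant is uniform because every $H$ is a quotient of the free nilpotent group of rank $h$ and class $c$.
\item[(N3)] For a prime $p\nmid\kappa$, the pro-$p$ completion of $N$ is $L_p=L\otimes\Z_p$ with the BCH product. Its closed subgroups are the closed subrings, and its open normal subgroups are the open ideals, with the same cosets. This is the Lazard correspondence; see \cite[\S4]{GSS}.
\end{enumerate}

\paragraph{Lattices}
If a lattice $\Gamma$ has successive minima $\mu_i$ for a symmetric convex body $B$, then $|\Gamma\cap B|\asymp\prod\max(1,\mu_i^{-1})$, and $\Gamma$ has a basis with norms comparable to the $\mu_i$ \cite[Ch.~3]{TV}. In particular, scaling $B$ by a constant changes the count by a bounded factor. Call $\Gamma\le L$ \emph{$n$-small} if it is generated additively by elements of $B_n$. We need three further facts.
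\begin{enumerate}
\item[(L1)] If $\Gamma$ is $Cn$-small and has finite index in $\Gamma'\le L$, then $[\Gamma':\Gamma]\asymp\#\Gamma'/\#\Gamma$. This follows from Minkowski's second theorem.
\item[(L2)] For any linear map $\psi$ on $\fn$, we have $\#\Gamma\asymp|\psi(\Gamma\cap B_n)|\cdot\#(\Gamma\cap\ker\psi)$.
\item[(L3)] Uniformly in $\fv$, we have $\#(L\cap\fv)\ll n^{Q(\fv)}$, as one sees by filtering with the $\gamma_i$. For fixed $\fv$ this is sharp. By (L1), $[\sqrt\Gamma:\Gamma]\ll n^{Q(\Q\Gamma)}$ whenever $\Gamma$ is $Cn$-small.
\end{enumerate}

\section{Subrings, Ideals and Characters}
For a subgroup $\Lambda\le L$, let $\Delta(\Lambda)$ be the least index of an ideal $I$ of $L$ with $I\cap\Q\Lambda\subset\Lambda$. Adjoining to $\Lambda$ a vector outside $\Q\Lambda$ does not decrease $\Delta(\Lambda)$. The next proposition reduces polynomial upper bounds for $\Sub_N$ to bounds for $\Delta$ on $n$-small subrings.

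\begin{prop}\label{reduce}
Let $H\le N$ have Lie algebra $\fh$, and let $\|H\|\le n$.
\begin{enumerate}
\item[(a)] There are a $Cn$-small subring $\Lambda$ and a normal subgroup $M$ of $N$ with $[N:M]\ll\Delta(\Lambda)$ and $M\cap\fh\subset H$. The quotient $N/M$ separates $H$ from every $g\in (N\cap\fh)\setminus H$.
\item[(b)] If $g\in N\setminus\fh$ and $\|g\|\le n$, then $\D_N(H,g)\ll(\log n)^h$.
\end{enumerate}
\end{prop}

\begin{proof}
Take generators of $H$ of norm at most $n$, and let $\Lambda$ be $\kappa^c$ times the Lie ring they generate. By (N1) and (N2), $\Lambda$ is a $Cn$-small subring of $L$, with $\Lambda\subset H$ and $\Q\Lambda=\fh$.

Let $I$ realize $\Delta(\Lambda)$. Both $\kappa I$ and $\kappa^{c+1}I$ are subgroups of $N$. Since $x\in N$ acts by $e^{\ad x}$, the normal closure $M$ of the second lies in the first. Comparing indices on the quotients $\gamma_i/\gamma_{i+1}$ gives $[N:M]\ll[L:I]$. Also $M\cap\fh\subset\Lambda\subset H$. If $g\in\fh$ and $g=xy$ with $x\in H$ and $y\in M$, then $y\in\fh$, so $g\in H$. This proves (a).

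For (b), Cramer's rule gives $\phi\in\Hom(L,\Z)$ that vanishes on $\fh$ and has $0<|\phi(\kappa g)|\le n^{C}$. Some prime $p\ll\log n$ does not divide $\kappa\phi(\kappa g)$. Then $L_p/pL_p$ separates $g$ from $H$.
\end{proof}

Let $\cA$ be the ring of endomorphisms of $L$ generated by $1$ and $\ad L$. For a subspace $\fc\subset\fn$, let $d(\fc)$ be the largest rank of $\phi\cA=\{\phi\circ T:T\in\cA\}$, taken over the $\phi\in\Hom(L,\Z)$ that vanish on $\fc$.

\begin{lemma}\label{flag}
Let $\Lambda\le L$, and let $0=\fc_0\subset\dots\subset\fc_m=\fn$ be subspaces with $\fc_{m-1}\subset\Q\Lambda$. Put $q_i=[\sqrt\Lambda\cap\fc_i:\Lambda\cap\fc_i]$. Then
$$\Delta(\Lambda)\le\prod_{i=1}^m(q_i/q_{i-1})^{d(\fc_{i-1})}.$$
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the sum of $\Lambda$ and a complement of $\sqrt\Lambda$ in $L$, and put $X=\Hom(L/\Lambda',\Q/\Z)$. Let $X_i\le X$ consist of the characters that vanish on $L\cap\fc_i$, so that $[X:X_i]=q_i$. The common kernel of the $\cA$-module $X\cA$ generated by $X$ is an ideal contained in $\Lambda'$, and its index is $|X\cA|$.

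Build $X$ by adjoining one character at a time, passing through $X_m=0,X_{m-1},\dots,X_0$. Suppose that $\chi\in X_{i-1}$ has order $e$ modulo the group $Y$ built so far. Since $L/(L\cap\fc_{i-1})$ is free, $\chi$ is the reduction of a rational multiple of some $\phi\in\Hom(L,\Z)$ that vanishes on $\fc_{i-1}$. So $\chi\cA$ is generated by at most $d(\fc_{i-1})$ elements, each of order dividing $e$ modulo $Y\cA$. Adjoining $\chi$ therefore multiplies $|Y|$ by $e$ and $|Y\cA|$ by at most $e^{d(\fc_{i-1})}$.
\end{proof}

Our lower bounds for $\Sub_N$ come from kernels of random characters.

\begin{lemma}\label{lower}
Let $\fc\subsetneq\fk$ be subspaces of $\fn$ with $[\fk,\fk]\subset\fc$. Suppose that $K=L\cap\fk$ and $K_0=L\cap\fc$ are $Cn$-small, and that $R=\#K/\#K_0$ is sufficiently large. Let $\ell\in[R,2R]$ be prime. Then at least half of the homomorphisms $\chi:K/K_0\to\F_\ell$ have the following property. There are $H\le N$ and $g\notin H$ with $\|H\|,\|g\|\ll n$ such that $\D_N(H,g)$ is at least the least index of an ideal $I$ of $L$ with $\chi(I\cap K)=0$.
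\end{lemma}

\begin{proof}
Let $\bar B$ be the image of $B_n\cap\mathbb R\fk$ in $\mathbb R\fk/\mathbb R\fc$. Since $K_0$ is $Cn$-small, every point of $\bar K=K/K_0$ in $\bar B$ lifts to $K\cap CB_n$. So the successive minima of $\bar K$ are $\ll1$, and their product is $\asymp R^{-1}$. It follows that $\epsilon\bar B$ contains $\ll\epsilon R$ nonzero points of $\bar K$, for $0<\epsilon<1$. Fix $\epsilon$ so that this number is less than $\ell/4$.

None of these points has the form $\ell v$, since $v,2v,\dots,\ell v$ would then all lie in $\epsilon\bar B$. Each is therefore killed by a proportion $1/\ell$ of all $\chi$. Hence at least half of all $\chi$ are nonzero and have a kernel whose first minimum is at least $\epsilon$. The product of the minima of such a kernel is $\asymp\ell/R\asymp1$, so all of them are $\ll1$. Thus the kernel of $\chi$ in $K$ has generators $v_i\in CB_n$.

Choose $v_0\in K\cap CB_n$ with $\chi(v_0)\neq0$. Let $H$ be the group generated by the $\kappa v_i$, and let $g=\kappa^2v_0$. Then $g^\ell\in H$ by (N2). The closure of $H$ in $L_\ell$ is the subring $\ker\chi\otimes\Z_\ell$, so $g\notin H$. A smallest quotient separating $g$ from $H$ has prime power order, and the prime must be $\ell$. By (N3), its kernel is an ideal $I$ with $g\notin\ker\chi\otimes\Z_\ell+I$. This forces $\chi(I\cap K)=0$.
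\end{proof}

A nonzero polynomial of bounded degree in $\chi$ vanishes for a proportion $O(1/\ell)$ of all $\chi$. We may therefore also require that such a polynomial does not vanish. We refer to this as taking $\chi$ \emph{generic}.

\section{Proof of the main results}

\paragraph{Separability of a fixed subgroup}

\begin{proof}[Proof of Theorem \ref{A}]
Take for $L$ the Lie ring generated by $N$, which is $G$-invariant. Write $\langle G\phi\rangle$ for the span of the orbit of a functional $\phi$. The condition $\dim\langle G\phi\rangle\le e$ is expressed by the vanishing of minors, which are polynomials in $\phi$ with integer coefficients.

We start with the upper bound. By the Nullstellensatz, $\fh^\perp$ has a basis $\phi_1,\dots,\phi_s$ with $\dim\langle G\phi_i\rangle\le\delta$, such that each $\phi_i$ maps $L$ into the ring of integers of a fixed number field.

Let $g\notin H$ with $\|g\|\le n$. If $g\notin HN$, then $G/N$ separates $g$ from $H$. Otherwise $g=yx$, where $y$ lies in a fixed finite subset of $H$ and $x\in N\setminus H$ has norm $\ll n$. If $M\le N$ is normal in $G$, then $g\in HM$ if and only if $x\in(H\cap N)M$. When $x\in\fh$, we use the normal core in $G$ of the fixed subgroup given by Proposition \ref{reduce}(a).

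When $x\notin\fh$, some $\phi_i(x)$ is a nonzero algebraic integer of norm at most $n^C$. By the prime ideal theorem, it lies outside some prime ideal of degree one whose norm $p$ satisfies $p\ll\log n$ and $p\nmid\kappa$. Reducing $\phi_i$ gives $\bar\phi:L_p\to\F_p$, whose orbit spans a space of dimension at most $\delta$. The common kernel $I$ of this orbit is $G$-invariant and has index at most $p^\delta$. It is an ideal, because $\ad y$ is the logarithm of conjugation by $y$ for $y\in N$. Now $\bar\phi$ vanishes on $(H\cap N)+I$ but not on $x$. So $M=N\cap I$ shows that $\D_G(H,g)\ll(\log n)^\delta$.

For the lower bound, consider the span of the $\phi\in\fh^\perp$ with $\dim\langle G\phi\rangle<\delta$. It is a proper subspace of $\fh^\perp$. It is invariant under $\operatorname{Aut}(\mathbb C)$, and hence defined over $\Q$. So it annihilates some $v\in N\setminus\fh$.

We claim that, for all large $p$, every $G$-invariant open ideal $I_p\subset L_p$ of index less than $p^\delta$ satisfies $v\in(\fh\cap L)+I_p$. Suppose that this fails for infinitely many $p$. Along a non-principal ultrafilter on those primes, let $R$ be the ultraproduct of the rings $\Z/p^\delta\Z$, and let $V$ be the ultraproduct of the modules $L_p/I_p$. Then $R$ is an Artinian local ring containing $\Q$. By Cohen's structure theorem, it contains a field $k$ that maps onto its residue field. The $R$-module $V$ has length less than $\delta$, so $\dim_kV<\delta$.

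The map $L\to V$ extends to a $G$-equivariant $k$-linear map $\fn\otimes k\to V$. The image of $v$ lies outside the $R$-span of the image of $\fh\cap L$, and hence outside its $k$-span. So there is a functional $\phi$ on $\fn\otimes k$ with $\phi(\fh)=0$, $\phi(v)=1$ and $\dim\langle G\phi\rangle<\delta$. These are polynomial equations over $\Q$, so they also have a complex solution. This contradicts the choice of $v$ and proves the claim.

For large $m$, let $g=v^{\lcm(1,\dots,m)^{2\delta}}$. Then $g\notin H$ and $\log\|g\|\ll m$. Let $M$ be normal in $G$ of index less than $m^\delta$. The group $N/(N\cap M)$ is the product of its Sylow subgroups, and so is the image of $H\cap N$. Consider a Sylow factor, of order $p^e<m^\delta$.
\begin{itemize}
\item If $p\le m$, then the $p$-part of $\lcm(1,\dots,m)$ exceeds $\sqrt m$, so $g$ has trivial image in this factor.
\item If $p>m$, then $e<\delta$. The closure of $H\cap N$ in $L_p$ contains $\fh\cap L$, so the claim puts the image of $v$ inside the image of $H\cap N$.
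\end{itemize}
Hence $g\in HM$, and therefore $\D_G(H,g)\ge m^\delta$.
\end{proof}

\paragraph{Bounds for subgroup separability}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Lambda$ be an $n$-small subring. If $\Q\Lambda\ne\fn$, then Lemma \ref{flag} and (L3) give $\Delta(\Lambda)\le[\sqrt\Lambda:\Lambda]^h\ll n^{h(Q-1)}$. If $\Q\Lambda=\fn$, use the flag $0\subset\gamma_2\subset\fn$, for which $d(\gamma_2)=1$. The subgroup $[\Lambda,\Lambda]$ of $\Lambda$ is $Cn$-small and spans $\gamma_2$. So $q_1\ll n^{Q-2}$ and $q_2\ll n^Q$, and
$$\Delta(\Lambda)\le q_1^{h-1}q_2\ll n^{hQ-2h+2}\le n^{h(Q-1)}.$$
In increasing order, the weights are at most $1,1,2,\dots,h-1$. Hence $Q-1\le h(h-1)/2$.

For the lower bound, let $\fm$ be a maximal abelian ideal; it is its own centralizer. Let $\rho$ be the largest rank of a pairing $\phi([\cdot,\cdot])$ on $\fn\times\fm$, for $\phi\in\fm^*$. As $\phi$ runs over a basis of $\fm^*$, the left kernels intersect in $\fm$. Thus $h\le(\rho+1)\dim\fm$.

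Apply Lemma \ref{lower} with $\fk=\fm$, $\fc=0$ and $\chi$ generic, so that $\ell\asymp n^{Q(\fm)}$. An ideal $I$ with $\chi(I\cap K)=0$ lies in the left kernel of $\chi([\cdot,\cdot])$ on $L\times K$. This kernel has index $\ell^\rho$ and contains $K$. Hence $[L:I]\ge\ell^{\rho+1}\gg n^h$.

For $\Z^h$ we have $d(0)=1$, so the upper bound is $n^h$. This also gives sharpness of the last bound for $h=2$. For $h\ge3$, the standard filiform algebra has a basis $x,y_1,\dots,y_{h-1}$ with $[x,y_i]=y_{i+1}$. Take $\fm=\langle y_1,\dots,y_{h-1}\rangle$, so that $Q(\fm)=h(h-1)/2$, and require $\chi(y_{h-1})\ne0$. Bracketing with $y_{h-2}$ shows that $I\subset K+\ell L$. Bracketing repeatedly with $x$ shows that $I\cap K\subset\ell K$. So $[L:I]\ge\ell^h\asymp n^{h^2(h-1)/2}$.
\end{proof}

\paragraph{Groups of class two}

\begin{proof}[Proof of Theorem \ref{C}]
For the lower bound, let $U$ attain $\sigma$. Apply Lemma \ref{lower} with $\fk$ the preimage of $U$, with $\fc=[U,U]$ and with $\chi$ generic. Then $\ell\asymp n^{\dim U+2\dim\fz/\fc}$. An ideal $I$ with $\chi(I\cap K)=0$ lies in the radical of the form $\chi([\cdot,\cdot])$ on $L$, which has index $\ell^{r(\fc)}$. This radical contains an element of $K\setminus\ker\chi$: one in $\fz$ if $r(\fc)>0$, and any one otherwise. So $[L:I]\ge\ell^{1+r(\fc)}\asymp n^\sigma$.

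For the upper bound, let $\Lambda$ be an $n$-small subring. After adjoining central basis vectors, we may assume that $\fz\subset\Q\Lambda$. Put $z=\dim\fz$ and
$$Z=L\cap\fz,\qquad R=\{x\in L:[x,L]\subset\Lambda\},\qquad K=\Lambda+(R\cap\Q\Lambda).$$
Then $Z\subset K$ and $[K,K]\subset\Lambda$. The torsion subgroup of $R/(R\cap\Lambda)$ is isomorphic to $K/\Lambda$. Let $I\subset R$ be the preimage of a complement to it. Then $[I,L]\subset\Lambda\cap Z\subset I$ and $I\cap\Q\Lambda\subset\Lambda$. Therefore
\begin{equation}\label{two}
\Delta(\Lambda)\le[L:R]\,[K:\Lambda].
\end{equation}

Choose independent vectors $v_i$ that realize the successive minima of $K/Z\subset L/Z$ for the sup norm. Write $|v_i|=n^{a_i}$, where $0\le a_i\le1$. List the brackets $[v_i,v_j]$ by increasing $a_i+a_j$, and keep each one that is independent of those before it. This gives $y_1,\dots,y_m\in\Lambda\cap Z$ with $|y_k|\ll n^{t_k}$, where $t_1\le\dots\le t_m\le2$ are the corresponding values of $a_i+a_j$.

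Put $\fc_k=\langle y_1,\dots,y_k\rangle$ and $r_k=r(\fc_k)$ for $0\le k\le m$, and put $\fc_{m+1}=\fz$. Let $q_k=[Z\cap\fc_k:\Lambda\cap\fc_k]$. Hadamard's inequality gives $q_k\ll n^{t_1+\dots+t_k}$ for $k\le m$. By (L1),
$$q_{m+1}\le[K:\Lambda]\ll n^{2z+\sum(1-a_i)-\sum(2-t_k)}.$$

Apply Lemma \ref{flag} to $\Lambda\cap Z$ and the flag $\fc_0\subset\dots\subset\fc_{m+1}\subset\fn$, noting that $d(\fc_k)\le1+r_k$. It gives an ideal $I_0$ with $I_0\cap Z\subset\Lambda$. Then $I_0+Z\subset R$, so
$$[L:R]\le\frac{[L:I_0]}{q_{m+1}}\le\prod_{k=1}^{m+1}(q_k/q_{k-1})^{r_{k-1}}=q_{m+1}^{r_m}\prod_{k=1}^mq_k^{r_{k-1}-r_k}.$$
The $r_k$ are non-increasing. Substituting into \eqref{two}, we find $\Delta(\Lambda)\ll n^\Theta$, where
$$\Theta=(1+r_m)\Bigl(\sum_i(1-a_i)+2(z-m)\Bigr)+\sum_{k=1}^m(1+r_{k-1})t_k .$$

It remains to show that $\Theta\le\sigma$. For $0<\theta<1$, let $U_\theta$ be spanned by the $v_i$ with $a_i\le\theta$, and let $e$ be the number of $k$ with $t_k\le2\theta$. Then $[U_\theta,U_\theta]\subset\fc_e$. Hence
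$$\sigma\ge(1+r_e)\bigl(\dim U_\theta+2(z-e)\bigr)\ge(1+r_m)\bigl(\dim U_\theta+2(z-m)\bigr)+2\sum_{t_k>2\theta}(1+r_{k-1}).$$
The integral of the right-hand side over $0<\theta<1$ is exactly $\Theta$.
\end{proof}

\section{Groups of Class Three}
Let $X\subset\Q^m$, with $m\ge2$, be the set of rational solutions of finitely many integral equations of degree at most two. For $x\in X$, let $\Ht(x)$ be the sup norm of a primitive integer vector proportional to $(1,x)$. Put
$$t(x)=\max(1,|x_1x_2|),\qquad \vartheta(n)=\sup_{x\in X}\frac{\min(n,t(x))}{\Ht(x)}.$$

\begin{thm}\label{encode}
From the equations one can effectively construct an $\mathcal F$-group $N$ of class three and positive integers $a,d$, with $d\equiv1\pmod 3$, such that the following hold.
\begin{enumerate}
\item[(a)] $\Sub_N(n)\preceq\bigl(n^a\max(\vartheta(n)^{10},n^3)\bigr)^d$.
\item[(b)] If $n$ is large and $x\in X\cap\Z^m$ satisfies $n/2\le t(x)\le n$ and $\Ht(x)\le n$, then
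$$\Sub_N(Cn)\gg\bigl(n^a(n/\Ht(x))^{10}\bigr)^d,$$
with constants independent of $x$.
\end{enumerate}
\end{thm}

The idea is as follows. The subgroups that are hardest to separate will lie in subalgebras indexed by a vector $\xi=(\xi_0,\xi_1)$ and a point $x\in X$, with $\xi_1/\xi_0=x_1x_2$. The two coordinates of $\xi$ have weights $1$ and $2$. So $\xi_1$ can grow up to $n$ at no cost, while its growth makes the commutator lattice sparser. The point $x$ costs a power of its height.

\paragraph{The construction}
First adjoin six variables and the equations
$$u^2-2v^2=1,\qquad u^2=x_1^2+\dots+x_m^2+y_1^2+\dots+y_4^2.$$
This does not increase $\vartheta$. Successive solutions of the Pell equation have bounded ratio, so by the four-square theorem every integer point extends to an integer point of comparable height. Rename the new number of variables $m$, and homogenize. We obtain integral symmetric bilinear forms $f_1,\dots,f_r$ on $P=\Q^{m+1}$. Every nonzero rational $s$ with all $f_i(s,s)=0$ has $s_0\ne0$, because $\sqrt2$ is irrational. Define the symmetric map $\pi:P\times P\to\Q^2$ by
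$$\pi(s,s')=(2s_0s_0',\ s_1s_2'+s_2s_1').$$

Put $E'=\Q^{10}$, $\nu=\dim P\otimes E'$, $j=\nu+45$, $b=7j^2$ and $\alpha=bj+b-2j$. Let $E=\Q^b$, and let $J=\Q^j$ contain $\bigwedge^2E'$ as a coordinate subspace. Set
\begin{gather*}
V=V_1\oplus V_2\oplus V_3=(\Q^2\otimes E)\oplus(J\otimes E^*)\oplus(P\otimes E'),\\
Z=(\Q^2\otimes J)\oplus\Sym^2E\oplus\bigl(\textstyle\bigwedge^2P\otimes\Sym^2E'\bigr)\oplus\bigl(\textstyle\bigwedge^2E'\bigr)^r.
\end{gather*}
Write $\langle e,v\rangle\in J$ for the contraction of $e\in E$ with $v\in V_2$. Define an alternating map $\omega:V\times V\to Z$ by
\begin{align*}
\omega(\xi\otimes e,v)&=\xi\otimes\langle e,v\rangle&&\text{on }V_1\times V_2,\\
\omega(\xi\otimes e,\xi'\otimes e')&=\det(\xi,\xi')\,ee'&&\text{on }V_1\times V_1,\\
\omega(s\otimes e,s'\otimes e')&=\pi(s,s')\otimes(e\wedge e')+(s\wedge s')\otimes ee'+\bigl(f_i(s,s')\,e\wedge e'\bigr)_i&&\text{on }V_3\times V_3,
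\end{align*}
and by zero on $V_2\times V_2$ and $(V_1\oplus V_2)\times V_3$. Let $W=(0,1)\otimes E\subset V_1$, so that $\omega(W,W)=0$. Let $z_0=(0,1)\otimes\varepsilon\in Z$, where $\varepsilon$ is the first basis vector of $J$.

Take copies $W^-$ of $W$, $V^+$ of $V/W$, and $Z',Z''$ of $Z$. Put $d=3\dim V+4$, $F=\Q^{d^2}$ and
$$A=\Q\partial\oplus W^-\oplus(V/W)^*,\qquad \fm=V^+\oplus Z''\oplus Z'\oplus Z\oplus F\oplus(A\otimes F),\qquad\fn=A\oplus V\oplus\fm .$$
Thus $d=2\dim A+\dim V+2$. For $v,\tilde v\in V$, $w\in W$, $\lambda\in(V/W)^*$, $z\in Z$, $y\in A$ and $\varphi\in F$, define
\begin{gather*}
[v,\tilde v]=\omega(v,\tilde v),\qquad[w^-,v^+]=-\omega(w,v),\qquad[\lambda,v]=\lambda(v)z_0',\qquad[\lambda,v^+]=\lambda(v)z_0,\\
[\partial,w^-]=w,\qquad[\partial,v]=v^+,\qquad[\partial,z'']=z',\qquad[\partial,z']=z,\qquad[y,\varphi]=y\otimes\varphi .
\end{gather*}
All brackets of summands that do not follow from these by antisymmetry are zero.

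The first line defines a Lie algebra of class two on the summands other than $\Q\partial$, $F$ and $A\otimes F$. The map $\ad\partial$ is a derivation of it; the only nontrivial checks are on the pairs $(w^-,v)$ and $(\lambda,v)$. The resulting semidirect product acts on $F\oplus(A\otimes F)$ through its abelian quotient $A$. So $\fn$ is a Lie algebra, and it has class three, with
$$\gamma_2=W\oplus V^+\oplus Z'\oplus Z\oplus(A\otimes F),\qquad\gamma_3=Z.$$
Both $\fm$ and $\fb=V\oplus\fm$ are ideals, and $[\fb,\fm]=0$. Let $L$ be spanned by the standard bases, let $N=12L$ with the BCH product, and put $a=Q(\fm)+\alpha$. Note that $Q-Q(\fm)\le d$.

\begin{lemma}\label{depths}
We have $d(0)\le d$, $d(\Q z_0)\le d-1$ and $d(\fm)\le3$.
\end{lemma}

\begin{proof}
The span of $\phi\cA$ is generated by $\phi$, by the $\phi\circ\ad y$ with $y\in A$, and by the space $\Psi$ spanned by $\phi\circ\ad\fb$ and all $\phi\circ\ad x\circ\ad x'$. The restriction of $\Psi$ to $\fm$ is spanned by $\phi\circ(\ad\partial)^2$. Hence $\dim\Psi\le\dim A+\dim V+1$, which gives the first bound.

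Suppose that $\phi(z_0)=0$. As $\dim V_2>\dim V_1$, there is a nonzero $v\in V_2$ with $\phi(\omega(V_1,v))=0$. Both $[\fb,v]$ and $[\fn,[\fn,v]]$ lie in $\omega(V_1,v)+\Q z_0$. So $\Psi$ also vanishes on $v$, and the bound improves by one.

Finally, the only nonzero brackets in $\fn/\fm$ are the $[\partial,w^-]=w$. So if $\phi(\fm)=0$, then $\phi\cA$ lies in the span of $\phi$, $\phi\circ\ad\partial$ and the coordinate of $\partial$.
\end{proof}

The next lemma applies to both $V_1$ and $V_3$.

\begin{lemma}\label{tensor}
For rational vector spaces $P_0,E_0$, define $\beta$ on $P_0\otimes E_0$ by $\beta(s\otimes e,s'\otimes e')=(s\wedge s')\otimes ee'$. Let $Y\subset P_0\otimes E_0$ be a set that lies in no subspace $s\otimes E_0$. Then there is $u\in Y\cup(Y+Y)$ such that every $u'\in\Q Y$ with $\beta(u,u')=0$ is a multiple of $u$.
\end{lemma}

\begin{proof}
View tensors as maps $E_0^*\to P_0$. Then $\beta(u,u')=0$ says that $u\eta\wedge u'\eta=0$ for all $\eta$, so $u'\eta=c(\eta)u\eta$ outside $\ker u$. If $u\eta$ and $u\eta'$ are independent, then considering $\eta+\eta'$ shows that $c(\eta)=c(\eta')$. So any $u$ of rank at least two has the required property.

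If $Y\cup(Y+Y)$ contains no such $u$, then any two nonzero elements of $Y$ share a left or a right factor. Since two of them have independent left factors, $Y\subset P_0\otimes e$ for some $e$. Any nonzero $u\in Y$ now works.
\end{proof}

\paragraph{The lower bound}

\begin{proof}[Proof of Theorem \ref{encode}(b)]
Extend $x$ as above, and put $s=(1,x)$ and $\xi=(1,x_1x_2)$. Let
$$\fk=(\xi\otimes E)\oplus V_2\oplus(s\otimes E')\oplus\fm,\qquad\fc=\xi\otimes J .$$
Since $\pi(s,s)=2\xi$ and $f_i(s,s)=0$, we have $[\fk,\fk]\subset\fc$. Lemma \ref{lower} applies, with
$$\#K\asymp n^{b+bj+Q(\fm)}(n/|s|)^{10},\qquad\#K_0\asymp n^{2j},\qquad\ell\asymp n^a(n/\Ht(x))^{10}.$$
Take $\chi$ generic, so that $\chi(z_0)\ne0$ and the pairing $\chi(y\otimes\varphi)$ on $A\times F$ has rank $\dim A$ modulo $\ell$. Let $I$ be an ideal with $\chi(I\cap K)=0$. Let $u\in I$ have components $u_A\in A$ and $u_V\in V$. We work modulo $\ell$.

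Bracketing $u$ with $F$ shows that $u_A\equiv0$. From $[\partial,[\lambda,u]]=\lambda(u_V)z_0$ we get $u_V\equiv(0,1)\otimes e$ for some $e\in E$. Bracketing $u$ with $\varepsilon\otimes e^*\in V_2$ gives $e^*(e)\chi(z_0)=0$ for every integral $e^*$, so $u_V\equiv0$. Thus $I\subset(L\cap\fm)+\ell L$.

Moreover, $I\cap\fm$ is killed by $\chi$, by $\chi\circ\ad y$ for $y$ in the basis of $A$, and by $\chi\circ(\ad\partial)^2$. These $\dim A+2$ functionals on $L\cap\fm$ are independent, as one sees by evaluating them on $z_0$, then on $F$, then on $z_0''$. Hence $[L:I]\ge\ell^{\dim A+\dim V}\ell^{\dim A+2}=\ell^d$.
\end{proof}

\paragraph{The upper bound}

\begin{proof}[Proof of Theorem \ref{encode}(a)]
Let $\Lambda$ be an $n$-small subring. After adjoining basis vectors that commute with $\Lambda$, we may assume that $z_0\in\Q\Lambda$, and that $\fm\subset\Q\Lambda$ if $\Lambda\subset\fb$. Put $\Omega=[\Lambda,\Lambda]\subset\Lambda$.

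\medskip\noindent\emph{Step 1: we may assume that $\Lambda\subset\fb$ and $z_0\notin\Q\Omega$.}
Put $K=\Lambda+\Z z_0$ and $q_0=[K:\Lambda]$. Suppose that $\Lambda\not\subset\fb$, and choose $u\in\Lambda\cap B_n$ outside $\fb$. Then $\ad u$ has rank at least $\dim F=d^2$, and it maps $K\cap B_n$ into $\Lambda\cap CB_n$. So (L1)--(L3) give $q_0\ll n^{Q-d^2}$. If instead $\Lambda\subset\fb$ and $z_0\in\Q\Omega$, then $q_0\le[\sqrt\Omega:\Omega]\ll n^{3\dim Z}\le n^{Q-d^2}$. In both cases, Lemmas \ref{flag} and \ref{depths} give
$$\Delta(\Lambda)\le q_0[\sqrt\Lambda:\Lambda]^{d-1}\ll n^{Qd-d^2}\le n^{ad}.$$

\medskip\noindent\emph{Step 2: reduction to a lattice count in $V$.}
Let $\Gamma$ be the projection of $\Lambda$ to $V$. It is $n$-small, and $\Omega=\omega(\Gamma,\Gamma)$. Put $\iota=[\sqrt\Gamma:\Gamma]$ and $q=[L\cap\fm:\Lambda\cap\fm]$. The flag $0\subset\fm\subset\fn$ gives $\Delta(\Lambda)\le q^d\iota^3$. Also
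$$q\asymp\#(\Lambda+(L\cap\fm))/\#\Lambda\ll n^{Q(\fm)}\,\#\Gamma/\#\Omega .$$
So it suffices to prove that
\begin{equation}\label{goal}
\frac{\#\Gamma}{\#\Omega}\,\iota^{3/d}\ll n^\alpha\max(\vartheta(n)^{10},n^3).
\end{equation}
Since $\iota\ll n^{2\dim V}$, we have $\iota^{3/d}\ll n^2$. \emph{We are therefore done whenever $\#\Gamma/\#\Omega\ll n^{\alpha+1}$.}

Let $\pr_i$ be the projection to $V_i$. By (L2), $\#\Gamma\ll M_1M_2M_3$, where
$$M_1=|\pr_1(\Gamma\cap B_n)|,\qquad M_2=\#(\Gamma\cap V_2)\ll n^{bj},\qquad M_3=|\pr_3(\Gamma\cap B_n)|\ll n^\nu .$$

\medskip\noindent\emph{Step 3: the projection to $V_1$.}
Suppose that $\pr_1\Gamma$ lies in no subspace $\xi\otimes E$. By Lemma \ref{tensor}, there is $u\in\Gamma\cap2B_n$ such that the $\Sym^2E$-component of $\omega(u,v)$ determines $\pr_1v$ up to a fixed line, for $v\in\Gamma$. A line contains $\ll n^2$ lattice points of $V_1\cap B_n$. So $M_1\ll n^2\#\Omega$, and $\#\Gamma/\#\Omega\ll n^{bj+\nu+2}\le n^\alpha$.

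We may thus write $\pr_1\Gamma=\xi\otimes\Gamma_1$, with $\xi\in\Z^2$ primitive and $\Gamma_1\subset\Z^b$ of some rank $f$. If $f<3j(j+1)$, then $\#\Gamma\ll n^{2f+bj+\nu}\le n^\alpha$. So assume that $f\ge3j(j+1)$.

Let $g_1,\dots,g_f$ be independent vectors that realize the successive minima of $\Gamma_1$ for the sup norm. Put $\mu=|g_{3j}|$ and $\|\xi\|=\max(|\xi_0|/n,|\xi_1|/n^2)$. As $\pr_1\Gamma$ is $n$-small, $\|\xi\|\,|g_f|\le1$. Hence $\|\xi\|\le1$, $\mu|\xi|\le n^2$ and
$$M_1\ll\prod_i(\|\xi\|\,|g_i|)^{-1}\le\|\xi\|^{-f}\mu^{-3j^2}.$$

\medskip\noindent\emph{Step 4: the intersection with $V_2$.}
Let $\Sigma\subset J$ be the group generated by the $\langle g_i,v\rangle$ with $i\le3j$ and $v\in\Gamma\cap V_2\cap B_n$, and let $\rho$ be its rank. Then $\xi\otimes\Sigma\subset\Omega$. The generators have norm at most $b\mu n$. Write the number of points of $\Sigma$ of norm at most $b\mu n$ as $\tau(\mu n)^\rho$, so that $\tau\ll1$.

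The map $v\mapsto(\langle g_i,v\rangle)_{i\le3j}$ on $V_2$ has a kernel of dimension $bj-3j^2$. Thus $M_2\ll n^{bj-3j^2}(\tau(\mu n)^\rho)^{3j}$. Using also $n^3/|\xi|\ge\mu n$, we obtain
\begin{equation}\label{counts}
M_1M_2\ll\|\xi\|^{-f}\,n^{bj-3j(j-\rho)}\,\tau^{3j},\qquad\#\Omega\ge\#(\xi\otimes\Sigma)\gg\tau\,(n^3/|\xi|)^\rho .
\end{equation}

Suppose that $\xi_0=0$, so that $|\xi|=1$ and $\|\xi\|=n^{-2}$. Since $z_0\notin\Q\Omega$, the vectors $\langle g_i,v\rangle$ with $i\le f$ and $v\in\Gamma\cap V_2$ all lie in one hyperplane of $J$. So $\rho\le j-1$. The indices $i>3j$ impose $f-3j$ further independent conditions on $v$, which improves the first bound in \eqref{counts} by a factor $n^{f-3j}$. Therefore
$$\#\Gamma/\#\Omega\ll n^{\nu+f+bj-3j(j-1-\rho)-3\rho}\le n^{\nu+b+bj-3(j-1)}\le n^\alpha .$$

So assume that $\xi_0\ne0$, which gives $\|\xi\|\ge1/n$. If $\rho<j$, then \eqref{counts} gives $\#\Gamma/\#\Omega\ll n^{\nu+b+bj-3j}\le n^\alpha$. We may therefore assume that $\rho=j$. Put $t=\max(1,|\xi_1/\xi_0|)$. Then $|\xi|=|\xi_0|t$ and $n\|\xi\|=|\xi_0|\max(1,t/n)$. Since $b\ge j\ge10$,
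\begin{equation}\label{xi}
\|\xi\|^{-b}n^{bj}(|\xi|/n^3)^j\le n^{bj+b-3j}\min(n,t)^j\le n^\alpha\bigl(\min(n,t)/n\bigr)^{10}.
\end{equation}
In particular, \eqref{counts} gives $M_1M_2\ll n^\alpha\,\#(\xi\otimes\Sigma)$.

\medskip\noindent\emph{Step 5: the projection to $V_3$.}
Call $\Gamma$ \emph{special} if $\pr_3\Gamma$ is nonzero and lies in $s\otimes E'$, where $s$ is a primitive integer vector with $\pi(s,s)\in\Q\xi$ and all $f_i(s,s)=0$.

Suppose that $\Gamma$ is not special. For $u,v\in\Gamma$ we have $\omega(u,v)\equiv\omega(\pr_3u,\pr_3v)$ modulo $\xi\otimes J$. There is $u\in\Gamma\cap2B_n$ such that this residue determines $\pr_3v$ up to a fixed line. Indeed, if $\pr_3\Gamma$ lies in no $s\otimes E'$, this is Lemma \ref{tensor}. If it is nonzero and lies in $s\otimes E'$, then $\omega(s\otimes e,s\otimes e')\in\xi\otimes J$ forces $e\wedge e'=0$. If it is zero, there is nothing to prove. By (L2), we get $M_3\ll n\,\#\Omega/\#(\xi\otimes\Sigma)$. Hence $\#\Gamma/\#\Omega\ll n^{\alpha+1}$.

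Finally, let $\Gamma$ be special. Then $s_0\ne0$ and $|s|\le n$. So $s$ defines a point $x\in X$ with $\Ht(x)=|s|$ and $t(x)=t$. Put $M^*=\|\xi\|^{-b}n^{bj}(n/|s|)^{10}$. We have $\#\sqrt\Gamma\ll M^*$, and $\#\Gamma\ll M^*\tau^{3j}$ by \eqref{counts}. Since $3/d\le1/2$, (L1) gives
$$\#\Gamma\cdot\iota^{3/d}\ll\bigl(\#\Gamma\cdot\#\sqrt\Gamma\bigr)^{1/2}\ll M^*\tau .$$
Dividing by $\#\Omega$ and using \eqref{counts} and \eqref{xi}, we conclude that
$$\frac{\#\Gamma}{\#\Omega}\,\iota^{3/d}\ll M^*(|\xi|/n^3)^j\le n^\alpha\Bigl(\frac{\min(n,t(x))}{\Ht(x)}\Bigr)^{10}\le n^\alpha\vartheta(n)^{10}.$$
This proves \eqref{goal}.
\end{proof}

\paragraph{Choosing the equations}
For a group given by Theorem \ref{encode}, put $\beta=(a+10/3)d$. Since $d\equiv1\pmod3$, we have $\beta\in\frac13+\Z$.

\begin{proof}[Proof of Theorem \ref{D}]
For (a), take the single equation $x_1=x_2^2$. Then $\Ht(x)\ge t(x)^{2/3}$, so $\vartheta(n)\le n^{1/3}$. The integer point with $x_2=\lfloor n^{1/3}\rfloor$ gives the matching lower bound. Hence $\Sub_N(n)\approx n^\beta$.

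For (b), we use the elliptic curve $\eta^2=\xi^3-2$. Its real points form a circle and the point $(3,5)$ has infinite order, so $\xi$ is unbounded on its rational points. Siegel's theorem \cite[Theorem IX.3.1 and Example IX.3.3]{Sil} says that the logarithms of the numerator and denominator of $\xi$ have ratio tending to $1$ along these points. Thus $|\xi|\le C_\epsilon\Ht(\xi)^\epsilon$ for every $\epsilon>0$. Let $\mathcal E$ be the system
$$y_2^2y_0=y_1^3-2y_0^3,\qquad y_0^2=1+\sum_{i=1}^4v_i^2,\qquad y_1^2=\tau^2y_0^2+\sum_{i=1}^4w_i^2 .$$
It has integer solutions with $\tau$ arbitrarily large. In every rational solution, $y_0\neq0$ and $|\tau|\le|y_1/y_0|$.

Define $X$ by $\mathcal E$ together with $x_1=u^2$ and $x_2=u\tau$. Lower the degree to two by introducing variables for monomials. Every $x\in X$ satisfies $u^2\le\Ht(x)$ and $|\tau|\le C_\epsilon\Ht(x)^\epsilon$, so $t(x)\le C_\epsilon\Ht(x)^{3/2+\epsilon}$. Hence $\vartheta(n)\le n^{1/3+o(1)}$, which gives the upper bound.

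Now fix an integer solution of $\mathcal E$ with $\tau\ge1$. For large $n$, take $u=\lfloor(n/\tau)^{1/3}\rfloor$. Then $n/2\le t(x)\le n$ and $\Ht(x)=u^2$. Theorem \ref{encode}(b) gives $\Sub_N(Cn)\gg n^\beta\tau^{20d/3}$ for all large $n$, with constants independent of $\tau$. As $\tau$ can be arbitrarily large, $\Sub_N(n)/n^\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Homogenize $f$ with a new variable $z$. Add to $\mathcal E$ the homogenized equation, and an equation saying that $z^2-1$ is a sum of four squares. The added equations have an integer solution if $f$ has a rational zero, and they have no rational solution otherwise. Multiply every equation of the enlarged system by $\tau-1$. Then define $X$ as in the proof of Theorem \ref{D}(b).

If $f$ has a rational zero, that proof applies unchanged, and $\Sub_N$ is not equivalent to a power of $n$. If $f$ has none, then $\tau=1$ on all of $X$, while $u$ is arbitrary. The proof of Theorem \ref{D}(a) then gives $\Sub_N(n)\approx n^\beta$.
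\end{proof}

\section{Open questions}
We do not give a formula for $\Sub_N$ in class three or more, and Corollary \ref{E} shows that any such formula must involve Diophantine problems. The examples in Theorem \ref{D} still have a well-defined exponent.

\begin{ques}
Does $\log\Sub_N(n)/\log n$ converge for every $\mathcal F$-group $N$? If so, is the limit always rational?
\end{ques}

Theorem \ref{A} covers finite extensions, but Theorem \ref{C} does not. In a finite extension, the ideals that separate a subgroup must also be invariant under the action of the whole group.

\begin{ques}
If $G$ has a finite index $\mathcal F$-subgroup of class two, is $\Sub_G(n)\approx n^k$ for some integer $k$?
\end{ques}

\end{document}
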